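# Volatility of Volatility and Leverage Effect from Options of Any Maturity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that options of fixed maturity, or an index such as the VIX, allow the integrated volatility of volatility and leverage effect of the latent spot variance to be estimated at an almost parametric rate. No pricing model is used. If spot variance is an unknown function of smoothness $s>2$ of time, the price and finitely many option prices, the minimax rate for both quantities is $n^{-s/(2s+2)}$. We also determine the minimax rate when prices and options carry observation errors and part of volatility is not spanned by the options. The estimators compare a regression of squared returns on options in the next block of time with the same regression in the previous block. A time-reversal argument shows that this comparison recovers the leverage effect as accurately as the regressions recover spot variance. We prove a feasible central limit theorem and allow for finitely many jumps.

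*JEL Classification:* C14, C22, C58, G13.

*Keywords:* Leverage effect; minimax rate; options; time reversal; volatility of volatility.

## 1 Introduction

The volatility of volatility measures how strongly spot variance fluctuates, and the leverage effect measures how it moves with the price. Both are quadratic covariations of a process that is not observed, which makes them hard to estimate.

From $n$ high-frequency returns they can be estimated with error $n^{-1/4}$, or $n^{-1/8}$ under microstructure noise. See Wang and Mykland (2014), Vetter (2015), Aït-Sahalia et al. (2017), Li et al. (2022), Liu et al. (2025) and Xiong et al. (2025). The rate $n^{-1/4}$ cannot be improved from returns alone (Hoffmann, 2002). Liu (2026) gives the minimax rates from returns under general jumps.

Options have been used in two ways to get past this barrier. Andersen et al. (2015) and Kalnina and Xiu (2017) substitute a volatility index for spot volatility. The index is an unknown transform of the volatility state. A correlation can survive such a transform, but a variance or a covariance does not. Chong and Todorov (2024) recover the correct quantities by letting the maturity of the options shrink to zero. This requires very short-dated options, several layers of smoothness under the pricing measure, and rate conditions linking maturity to the sampling frequency. In their simulations, a tenor of six business days still produces biases of up to 62%.

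This paper shows that the maturity need not shrink. Write spot variance as an unknown function of the observed prices, of smoothness $s>2$, plus an unspanned part of size $\varrho\in[0,1]$. Let $n_x$ and $n_y$ be the effective sample sizes of the underlying and of the options. They equal $n$ without noise and $\sqrt n$ with noise of constant size. We prove that the minimax rate for both integrated quantities is

$$
r_n=n_x^{-s/(2s+2)}+\sqrt\varrho\,n_x^{-1/4}+n_y^{-1/2}. \tag{1.1}
$$

The number of factors does not enter, and neither does the maturity. When the options span volatility smoothly, as they do in the usual factor models, the exponent is arbitrarily close to $1/2$. When they are useless, (1.1) reduces to the return-based rates. A single data-driven leverage estimator covers all cases, up to an arbitrarily small power of $\log n$.

The rate may be surprising. The targets depend on the gradient of the unknown function, but they are estimated as accurately as its level. The reason is that the error of an estimator built from past data, integrated against returns, is a martingale. The error of an estimator built from future data has nearly the same property in reversed time.

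Several ingredients come from earlier work. Writing a covariation as the difference of a backward and a forward integral is due to Lyons and Zheng (1988) and Föllmer et al. (1995). It rests on the time reversal of diffusions (Haussmann and Pardoux, 1986). Multiplying a return by the difference of right and left spot estimates follows Aït-Sahalia et al. (2017). Regressing squared returns on an observed state goes back to Florens-Zmirou (1993). We handle noise by pre-averaging (Jacod et al., 2009) and by including neighboring increments (Zhou, 1996). Our volatility of volatility estimator uses a one-step correction in the spirit of Bickel and Ritov (1988). Our lower bounds condition on the drivers of volatility, as in Hoffmann (2002).

The closest papers are Kalnina and Xiu (2017) and Chong and Todorov (2024). The first describes a trade-off between a robust return-based estimator and a precise estimator that needs a valid instrument. We obtain robustness and precision together, for the covariance itself and with any number of factors. Relative to the second, we remove the shrinking maturity and all assumptions on the pricing measure, treat integrated as well as spot quantities, and prove optimality for the integrated ones. The two settings are not nested, because we need a Markov state, possibly partly hidden, and finitely many jumps.

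Section 2 gives the model and Section 3 the spot variance estimators. Section 4 states the main results and Section 5 concludes. Appendix A contains the basic estimates and Appendix B the proofs.

## 2 Setting

Let $Y=(x,Y^2,\dots,Y^d)$, where $x$ is the log-price. The other coordinates are option prices, implied volatilities or option portfolios of any maturity. Together with a hidden vector $U$ they form a state $Z=(Y,U)$. Under the statistical measure,

$$
dZ_t=b(t,Z_t)\,dt+\Sigma(t,Z_t)\,dW_t,\qquad t\in[0,1],
$$

where $Z_0$ is fixed, $W$ is a standard Brownian motion and $\Sigma$ is square. Put $c=\Sigma\Sigma^\top$ and $v=c^{11}$. Spot variance is $\sigma_t^2=v(t,Z_t)$.

Fix a smooth $F:\mathbb R\to\mathbb R$ with bounded derivatives and $F'>0$. It may equal the identity, the square root or the logarithm on the range of $v$. With $f=F\circ v$ and $V_t=f(t,Z_t)$, our targets are

$$
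LV=[x,V]_1=\int_0^1LV_t\,dt,\qquad VV=[V,V]_1=\int_0^1VV_t\,dt.
$$

Let $\mathcal C(K)$ be the set of functions $u(t,z)$ for which $u,\partial_tu,\nabla u,\nabla^2u$ are continuous and bounded by $K$. Let $\mathcal H^s(K)$ be the parabolic Hölder ball. That is, the derivatives $\partial_t^a\partial_y^\alpha g$ with $2a+|\alpha|<s$ exist and are bounded by $K$. Each differs from its Taylor polynomial at $(t',y')$, formed from these derivatives, by at most $K(|t-t'|^{1/2}+|y-y'|)^{s-2a-|\alpha|}$.

**Assumption A.**

1. $\dim Z\le K$, the entries of $b$ and $\Sigma$ lie in $\mathcal C(K)$, and $c\ge K^{-1}I$.
2. For some $s>2$ and $\varrho\in[0,1]$, we have $v(t,z)=g(t,y)+\varrho\,g_*(t,z)$ with $g\in\mathcal H^s(K)$ and $g_*\in\mathcal C(K)$.

All these functions are unknown. For $\varrho=1$, part 2 is no restriction once $K$ is enlarged. For $\varrho=0$, it says that the observed prices span spot variance. Hidden factors may still drive the volatility of volatility and the leverage effect.

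Spanning holds in a one-factor model whenever the VIX is a smooth function of $\sigma^2$ with positive derivative. In the model simulated by Chong and Todorov (2024), the squared VIX is affine in $\sigma^2$, so $s$ is arbitrary. Spanning also holds in affine multi-factor models when the variance swap rates have an invertible loading matrix. More generally, it holds whenever the observed prices are smooth coordinates for the state; see Romano and Touzi (1997) and Davis and Obłój (2008) on market completion. A short-dated proxy that equals $\sigma^2$ up to $T$ times a smooth function of the state has $\varrho=T$. Proposition 4.6 removes the global bounds and adds jumps.

## 3 Option-Based Volatility Estimators

**Assumption B.** We observe $\widehat Y_i=Y_{i/n}+\zeta(i/n,Z_{i/n})\epsilon_i$ for $i=0,\dots,n$. The vectors $\epsilon_i$ are centered, independent of each other and of $Z$, and satisfy $\mathbb E|\epsilon_i|^q\le(Kq)^q$ for $q\ge1$. The matrix function $\zeta$ is measurable. Its first row has norm at most $\omega_x$ and all its rows have norm at most $\omega_y$, where $0\le\omega_x\le\omega_y\le1$ are known.

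The numbers $\varrho,\omega_x,\omega_y$ may depend on $n$. The effective sample sizes are

$$
n_x=\min(n,\sqrt n/\omega_x),\qquad n_y=\min(n,\sqrt n/\omega_y).
$$

Set $\ell=1+\lfloor\omega_x\sqrt n\rfloor$, $\mu=\lceil(1+\lfloor\omega_y\sqrt n\rfloor)/\ell\rceil$ and $\delta=12\ell\mu/n$. Then $\ell\asymp n/n_x$, $\mu\asymp n_x/n_y$ and $\delta\asymp1/n_y$. With $\tau_j=j\delta$, *cell* $j$ is the interval $[\tau_j,\tau_{j+1})$, for $0\le j<J=\lfloor1/\delta\rfloor$.

The first half of a cell measures levels. Let $\bar Y_j$ be the average of the observations in it. For a function $u(t,y)$, including a coordinate function such as $x$, write

$$
u[j]=u(\tau_j,\bar Y_j),\qquad \Delta u[j]=u[j+1]-u[j],\qquad \Delta_3u[j]=u[j+2]-u[j-1].
$$

The second half measures variance. Cut it into $\mu$ *slots* of $6\ell$ observations, and each slot into three consecutive groups of $2\ell$. Average the odd-numbered log-prices within each group, and let $A$ be the second difference of the three averages. Define $A'$ in the same way from the even-numbered log-prices, and put

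$$
\chi=\frac{nAA'}{2\ell-1/\ell}.
$$

Let $\xi_j$ be the average of the $\mu$ values of $\chi$ in cell $j$.

Fix an integer $p\ge s$. Choose an integer $k\ge4$ such that $h=k\delta\le n^{-1/(5p)}$; such an $h$ is called *admissible*. Group the cells into consecutive *blocks* $I_1,\dots,I_M$ of $k$ cells, the last having between $k$ and $2k-1$. Block $m$ starts at time $t_m$. Let $y_m$ be the value of $\bar Y$ in its first cell, and let $\bar\xi_m$ be the block average of the $\xi_l$.

Let $\phi_m(t,y)$ be the vector of monomials of degree at most $p$ in $\big((t-t_m)/h,\,(y-y_m)/\sqrt h\big)$. We estimate $v$ and $f$ by the ridge regression

$$
\widehat g_m=\bar\xi_m+\phi_m^\top\Big(I+\sum_{l\in I_m}\phi_m[l]\phi_m[l]^\top\Big)^{-1}\sum_{l\in I_m}\phi_m[l](\xi_l-\bar\xi_m),\qquad \widehat f_m=F\circ\widehat g_m .
$$

Lemma A.7 shows that its error near block $m$ is of order

$$
e_h=h^{s/2}+\varrho\sqrt h+(n_xh)^{-1/2}+\sqrt\delta .
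$$

Throughout, $X\preceq a$ and $X=O(a)$ mean that $\|X\|_{L^q}\le C_qa$ for every $q<\infty$ and all large $n$. The constants depend only on $q,K,s,p,F$. Similarly, $X=o(a)$ means that every $L^q$ norm is $o(a)$. These statements are uniform in the cell, slot and block indices.

## 4 Volatility of Volatility and Leverage Effect Estimators

We begin with the principle behind the estimators. Sums over $j$ run from $1$ to $J-3$.

**Proposition 4.1.** *Suppose that Assumptions A.1 and B hold. Let $\widehat V_j^-$ be any function of the observations before $\tau_j$, and let $\widehat V_j^+$ be any function of those from $\tau_{j+2}$ on. If $\widehat V_j^\pm-V_{\tau_j}\preceq a$, then*

$$
\sum_j\Delta x[j]\,(\widehat V_j^+-\widehat V_j^-)-LV\preceq a+n_y^{-1/2}.
$$

No smoothness or unbiasedness of the spot estimators is needed. Bounding the sum term by term would give only $a/\sqrt\delta$.

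Let $\widehat f_j^-$ be the fit from the block preceding the block of cell $j-1$, or $\widehat f_2$ if there is none. Let $\widehat f_j^+$ be the fit from the block following the block of cell $j+2$, or $\widehat f_{M-1}$ if there is none. Our estimate of the local volatility increment is

$$
\Lambda_j=\widehat f_j^+[j+2]-\widehat f_j^-[j-1],
$$

and we define

$$
\widehat{LV}=\sum_j\Delta x[j]\,\Lambda_j,\qquad
\widehat{VV}=\sum_j\Delta\widehat f_j^-[j]\,\big(2\Lambda_j-\Delta_3\widehat f_j^-[j]\big).
$$

The second estimator targets $2[\widehat f,V]-[\widehat f,\widehat f]$, which differs from $VV$ by the quadratic variation of $V-\widehat f$.

If $\varrho^2>r_n$, this residual must be estimated too. In that case, partition the blocks $3,\dots,M-3$ into consecutive *groups* of $\lceil\varrho^2/h\rceil$ blocks, the last possibly shorter. If the group of block $m$ starts with block $m_0$, let $\beta_m=\nabla_y\widehat f_{m_0-2}(t_{m_0-2},y_{m_0-2})$. Put

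$$
R_{m,i}=F(\bar\xi_{m+i})-\frac1k\sum_{l\in I_{m+i}}\beta_m^\top\bar Y_l
$$

and

$$
\widetilde{VV}=\sum_{m=3}^{M-3}\Big\{\sum_{j\in I_m}\beta_m^\top\Delta Y[j]\,\big(2\Lambda_j-\beta_m^\top\Delta_3Y[j]\big)+(R_{m,1}-R_{m,0})(R_{m,2}-R_{m,-1})\Big\}.
$$

**Theorem 4.2.** *Suppose that Assumptions A and B hold.*

*(a) For every admissible $h$,*
$$
\widehat{LV}-LV\preceq e_h,\qquad \widehat{VV}-VV\preceq e_h+e_h^2/h .
$$

*(b) Let $h$ be the admissible value closest to $h_*=\min(r_n^{2/s},r_n^2/\varrho^2)$, with $r_n$ as in (1.1). Then $\widehat{LV}-LV\preceq r_n$. Moreover, $\widehat{VV}-VV\preceq r_n$ if $\varrho^2\le r_n$, and $\widetilde{VV}-VV\preceq r_n$ if $\varrho^2>r_n$.*

No estimator can do better.

**Theorem 4.3.** *Let $d\ge2$ and let $K$ be sufficiently large. Let $\mathcal M_n$ be the class of models satisfying Assumptions A and B. There is $c_0>0$ such that, for all sequences $\varrho,\omega_x,\omega_y$ and for $\Theta\in\{LV,VV\}$,*

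$$
\liminf_{n\to\infty}\ \inf_{\widehat\Theta}\ \sup_{\mathcal M_n}\ \mathbb P\big(|\widehat\Theta-\Theta|\ge c_0r_n\big)\ge c_0 ,
$$

*where the infimum is over all functions of the observations.*

The three terms of (1.1) are the cost of learning $g$, the cost of unspanned volatility, and the cost of option noise. Under spanning, option noise does not affect the rate as long as $n_y\ge n_x^{s/(s+1)}$. With noise of constant size in all series, the rate is $n^{-s/(4s+4)}$ instead of $n^{-1/8}$.

For inference, put $\widehat\Gamma_j=\Delta x[j]$ in the case of $LV$, and $\widehat\Gamma_j=2\Delta\widehat f_j^-[j]$ in the case of $VV$. Define

$$
\widehat w_l=\sum_j\widehat\Gamma_j\frac{\partial\Lambda_j}{\partial\xi_l},\qquad
\widehat S=\sum_m\sum_{l\in I_m}\widehat w_l^2\,(\xi_l-\widehat g_m[l])^2 .
$$

**Theorem 4.4.** *Suppose that Assumptions A and B hold and that the law of $Z$ does not depend on $n$. Let $h$ be admissible, with $k\to\infty$ and*

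$$
h^{s/2}+\varrho\sqrt h+\sqrt\delta=o\big((n_xh)^{-1/2}\big).
$$

*Then $\widehat S=O_{\mathbb P}(1/(n_xh))$, and $(\widehat{LV}-LV)/\widehat S^{1/2}$ converges stably in law to a standard normal variable independent of $Z$. If also $n_xh^3\to\infty$, the same holds for $(\widehat{VV}-VV)/\widehat S^{1/2}$ on the set $\{VV>0\}$.*

When $\varrho=0$ and $n_y\asymp n_x$, the conditions reduce to $n_x^{-1/3}\ll h\ll n_x^{-1/(s+1)}$. Confidence intervals can then shrink at a rate arbitrarily close to the minimax rate.

The next result removes the need to know $s$ and $\varrho$, by the method of Lepski (1990). It also covers the spot quantities.

**Corollary 4.5.** *Suppose that Assumptions A and B hold.*

*(a) Fix $\iota>0$ and consider the admissible $h$ with $k\in\{4,8,16,\dots\}$. Let $\gamma(h)=(n_xh)^{-1/2}+\sqrt\delta$. Choose the largest $h$ such that*
$$
|\widehat{LV}(h)-\widehat{LV}(h')|\le(\log n)^\iota\gamma(h')\quad\text{for all }h'<h .
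$$
*The resulting estimator has error $O_{\mathbb P}((\log n)^\iota r_n)$, uniformly over $\mathcal M_n$, for every $s\in(2,p]$ and every $\varrho$. The same rule for $\widehat{VV}$, with $\gamma(h)+\gamma(h)^2/h$ in place of $\gamma(h)$, gives error $O_{\mathbb P}((\log n)^\iota(r_n+\varrho^2))$.*

*(b) Let $\varrho=0$ and $h\asymp h_*$, and let $t\in(0,1)$ lie in cell $j_0\in I_m$. Put $\beta=(\nabla_y\widehat f_m)[j_0]$. Let $\widehat c$ be the average of $\delta^{-1}\Delta Y[j]\,\Delta_3Y[j]^\top$ over the $\lceil\delta^{-1/2}\rceil$ indices nearest to $j_0$. Then*
$$
|(\widehat c\beta)^1-LV_t|+|\beta^\top\widehat c\beta-VV_t|\preceq n_x^{-(s-1)/(2s+2)}+n_y^{-1/4}.
$$

For $s\ge3$ and $\omega_y=O(n^{-1/2})$, the spot error is $n^{-1/4}$. This is the limiting rate that Chong and Todorov (2024) approach with shrinking maturities.

To handle jumps, delete cells $j$ and $j+1$ whenever $|\Delta Y[j]|>\delta^{1/4}$. Compute the estimators and $\widehat S$ on each remaining run of consecutive cells, and add the results.

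**Proposition 4.6.** *Fix a model with $\varrho\in\{0,1\}$, and allow the following extensions.*

1. *Assumption A holds only locally, on an open state space that $Z$ does not leave.*
2. *At the times of an independent Poisson process, $Z$ jumps to a measurable function of time, its left limit and an independent mark. Almost surely $Y$ moves at each such time.*
3. *The law of $Z$ is only absolutely continuous with respect to such a model.*

*Define $LV$ and $VV$ from the continuous martingale parts. Then Theorem 4.2(b), with bounds in probability, and Theorem 4.4 hold for the modified estimators.*

Part 3 covers path-dependent drifts and state-dependent jump intensities.

**Remark 4.7.** Absence of arbitrage does not exclude the models used for Theorem 4.3. In them, $\sigma^2\le6$ and the option coordinate $y$ has a constant variance rate $\varsigma^2$. Under a measure $\mathbb Q$, give $x$ the drift $-\sigma^2/2$ and $y$ the drift $(7-\sigma^2)\exp(-y)-\varsigma^2/2$. Then $\exp(y)$ solves a linear equation with a bounded positive source, so there is no explosion and $\mathbb Q\sim\mathbb P$. For any $T>1$, set $\sigma_u^2=\exp(y_1)/(T-1)$ on $(1,T]$. This gives
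$$
\mathbb E^{\mathbb Q}_t\int_t^T\sigma_u^2\,du=\exp(y_t)+7(1-t).
$$
Hence $y$ is a known transform of the price of a log contract with maturity $T$.

Table 1 compares the available results.

**Table 1: Error orders when observation errors are absent or small**

| Estimand | Data | Error | Source |
|---|---|---|---|
| $LV$, $VV$ | returns | $n^{-1/4}$, minimax | Wang and Mykland (2014), Vetter (2015), Liu (2026) |
| Leverage correlation | returns, valid instrument | $n^{-1/2}$ | Kalnina and Xiu (2017) |
| $LV_t$, $VV_t$ | options with $T\to0$ | close to $n^{-1/4}$ | Chong and Todorov (2024) |
| $LV_t$, $VV_t$ | spanning options, any $T$, $s\ge3$ | $n^{-1/4}$ | Corollary 4.5 |
| $LV$, $VV$ | options, any $T$ | $n^{-s/(2s+2)}+\sqrt\varrho\,n^{-1/4}$, minimax | Theorems 4.2 and 4.3 |

## 5 Conclusion

Options of any maturity reveal the shocks to volatility, and returns reveal how those shocks translate into spot variance. Combining the two, once from the past and once from the future, gives rate-optimal estimators of the volatility of volatility and the leverage effect without a pricing model.

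The results are asymptotic, and we have not studied finite-sample performance. Jumps of infinite activity, non-Markov states and optimal constants remain open.

## Appendix

## A High-Frequency Estimates in Both Directions of Time

Let $\mathcal F_t$ be generated by $(Z_u)_{u\le t}$ and the $\epsilon_i$ with $i/n<t$. Let $\mathcal F^t$ be generated by $(Z_u)_{u\ge t}$ and the $\epsilon_i$ with $i/n\ge t$.

Put $\bar Z_j=(\bar Y_j,\bar U_j)$, where $\bar U_j$ averages $U$ over the same times as $\bar Y_j$. We extend the bracket notation by $u[j]=u(\tau_j,\bar Z_j)$ and write $D_j=\bar Z_{j+1}-\bar Z_j$.

We often use the following consequence of Burkholder's inequality. A sum of $N$ variables of order $a$ is $O(a\sqrt N)$ if it splits into boundedly many sums of forward or backward martingale differences.

**Lemma A.1.** *Let $a<t$. Given $\mathcal F_a$, let $\psi$ be a functional of the increments of $W$ on $[a,t]$ whose Malliavin norms $\|\psi\|_{1,q}$ are bounded for each $q$. There is an $\mathcal F_t$-measurable $H\preceq(t-a)^{-1/2}$ such that*

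$$
\mathbb E[\psi\nabla\varphi(Z_t)\mid\mathcal F_a]=\mathbb E[\varphi(Z_t)H\mid\mathcal F_a]\qquad\text{for all }\varphi\in C_b^1 .
$$

*Proof.* This is the standard integration by parts formula. Let $\mathcal J_r$ be the Jacobian of the flow from $a$ to $r$. The Malliavin derivative of $Z_t$ at time $r$ is $\mathcal J_t\mathcal J_r^{-1}\Sigma(r,Z_r)$. Its inner product on $[a,t]$ with
$$
\mathsf u_r=(t-a)^{-1}\Sigma(r,Z_r)^{-1}\mathcal J_r\mathcal J_t^{-1}
$$
is the identity matrix. Let $H$ consist of the Skorokhod integrals of the columns of $\psi\mathsf u$. Under Assumption A.1, the $\mathbb D^{1,q}(L^2)$ norms of $\psi\mathsf u$ are $O((t-a)^{-1/2})$. The Skorokhod integral is bounded from $\mathbb D^{1,q}(L^2)$ to $L^q$ (Nualart, 2006, Sections 1.5 and 2.2). ∎

**Lemma A.2.** *We have $\bar Z_j-Z_{\tau_j}\preceq\sqrt\delta$ and, for $i\le j$,*

$$
\mathbb E[D_j\mid\mathcal F_{\tau_j}]\preceq\delta,\qquad
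\mathbb E[D_j\mid\mathcal F_{\tau_i}\vee\mathcal F^{\tau_{j+2}}]\preceq\delta(\tau_{j+1}-\tau_i)^{-1/2}, \tag{A.1}
$$

$$
\mathbb E\big[D_j(\bar Z_{j+2}-\bar Z_{j-1})^\top\mid\mathcal F_{\tau_{j-1}}\big]=\delta\,c(\tau_{j-1},Z_{\tau_{j-1}})+O(\delta^{3/2}). \tag{A.2}
$$

*Proof.* The averaged error in a cell is of order $\omega_y/\sqrt{\ell\mu}\le C\sqrt\delta$. Given $Z$, these errors are centered and independent across cells. They therefore drop out of all three conditional expectations. The first two claims follow.

For (A.2), the signal in $D_j$ is $\int\varkappa\,dZ$, where the bounded weight $\varkappa$ is supported in $[\tau_j,\tau_{j+2}]$ and has integral $\delta$. The weight of $\bar Z_{j+2}-\bar Z_{j-1}$ equals one on this interval. Freezing the coefficients gives (A.2).

For the second bound in (A.1), condition on $\mathcal F_{\tau_i}$ and put $t'=\tau_{j+2}$. By the Markov property, further conditioning on $\mathcal F^{t'}$ amounts to conditioning on $Z_{t'}$. For $\varphi\in C_c^\infty$, let $\varphi_t(z)=\mathbb E[\varphi(Z_{t'})\mid Z_t=z]$. If $\tau_j\le a<a'\le t'$, Itô's formula gives

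$$
\mathbb E[(Z_{a'}-Z_a)\varphi(Z_{t'})]=\int_a^{a'}\mathbb E[(b\varphi_t+c\nabla\varphi_t)(t,Z_t)]\,dt=\int_a^{a'}\mathbb E[(b(t,Z_t)+H_t)\varphi(Z_{t'})]\,dt .
$$

Here $H_t\preceq(t-\tau_i)^{-1/2}$ comes from Lemma A.1, applied to the entries of $c(t,Z_t)$. Thus
$$
\mathbb E[Z_{a'}-Z_a\mid Z_{t'}]=\int_a^{a'}\mathbb E[b(t,Z_t)+H_t\mid Z_{t'}]\,dt,
$$
which is of the stated order. The signal in $D_j$ is an average of such increments. ∎

**Lemma A.3.** *Let $a_j\preceq a$ for $i\le j\le i'$. Suppose that every $a_j$ is $\mathcal F_{\tau_j}$-measurable, or that every $a_j$ is $\mathcal F_{\tau_i}\vee\mathcal F^{\tau_{j+2}}$-measurable. Then*

$$
\sum_{j=i}^{i'}a_jD_j\preceq a\,(\tau_{i'+1}-\tau_i)^{1/2}.
$$

*Proof.* Note that $D_j$ is measurable for both $\mathcal F_{\tau_{j+2}}$ and $\mathcal F^{\tau_j}$. Subtract from each term its conditional mean given the stated $\sigma$-field. The even terms, and the odd terms, are then forward or backward martingale differences of order $a\sqrt\delta$. By (A.1), the conditional means add up to at most the stated order. ∎

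For $u\in\{x,f\}$ and $|i-j|\le2$, Taylor's formula gives
$$
\Delta u[j]=\nabla u(\tau_i,Z_{\tau_i})^\top D_j+O(\delta),
$$
and similarly for $\Delta_3u[j]$. Taking $i=j$ or $i=j+2$ shows that Lemma A.3 also holds with $\Delta u[j]$ in place of $D_j$. Taking $i=j-1$ and using (A.2) gives

$$
\sum_j\Delta x[j]\,\Delta_3f[j]=LV+O(\sqrt\delta),\qquad \sum_j\Delta f[j]\,\Delta_3f[j]=VV+O(\sqrt\delta). \tag{A.3}
$$

Say that a random function $u(t,z)$ has *size $a$ at block $m$* if, for some constant $L$ and every fixed $C$,

$$
\sup_{|t-t_m|\le Ch,\ z}\ \frac{|u|+\sqrt h\,|\nabla u|+h|\nabla^2u|+h|\partial_tu|}{(1+|z-Z_{t_m}|/\sqrt h)^L}\preceq a .
$$

Such a function also has size $a$ at neighboring blocks, and sizes multiply under products. Up to additive constants, $x$ and $f$ have size $\sqrt h$. For $j$ near block $m$ and $|i-j|\le2$,

$$
\Delta u[j]=\nabla u(\tau_i,Z_{\tau_i})^\top D_j+O(a\delta/h)\preceq a/\sqrt k . \tag{A.4}
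$$

**Lemma A.4.** *Let $u$ and $u'$ have sizes $a$ and $a'$ at block $m$ and be measurable for $\mathcal F_{t_m}\vee\mathcal F^{t_{m+1}}$. Then, over any interval of indices in $I_m$,*

$$
\sum\Delta u[j]\,u'[j+2]\preceq aa'\qquad\text{and}\qquad\sum\Delta u[j]\,u'[j-1]\preceq aa' .
$$

*A single term obeys these bounds without the measurability condition.*

*Proof.* The last claim follows from (A.4), so boundedly many terms may be dropped. The two sums differ by $O(k\cdot aa'/k)$. In the first sum, use (A.4) with $i=j+2$. The remainders add up to $O(aa')$. The leading terms have coefficients of order $aa'/\sqrt h$ that are $\mathcal F_{t_m}\vee\mathcal F^{\tau_{j+2}}$-measurable. Lemma A.3 finishes the proof. ∎

**Lemma A.5.** *With $G_m=k^{-1}\sum_{l\in I_m}\phi_m[l]\phi_m[l]^\top$, we have $\|(G_m+I/k)^{-1}\|\preceq1$.*

*Proof.* We may keep only the first $k$ cells of the block. Let $\phi$ be the vector of unscaled monomials. Freezing $\Sigma$ at $t_m$ gives $G_m=G^0+O(\eta)$, where
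$$
\eta=\sqrt h+k^{-1/2},\qquad G^0=\int_0^1\phi\phi^\top(u,B_u)\,du .
$$
Given $\mathcal F_{t_m}$, the process $B$ is a Brownian motion whose covariance is bounded above and below.

We first show that $\lambda_{\min}(G^0)^{-1}\preceq1$. For an integer $N$ and $u\in[0,1/N]$, put
$$
G^{(u)}=\sum_{i=1}^{N-1}\phi\phi^\top(u+i/N,B_{u+i/N}).
$$
Then $G^0\ge\int_0^{1/N}G^{(u)}du$. By Jensen's inequality, it suffices to bound any given negative moment of $\lambda_{\min}(G^{(u)})$, uniformly in $u$, for a suitable $N$.

Fix a unit vector $\theta$. By Lagrange interpolation in time, the polynomial $\theta^\top\phi(u+i/N,\cdot)$ has coefficient norm at least $c_N>0$ for all but $p$ values of $i$. The joint density of the $B_{u+i/N}$ is bounded by a constant times a product of Gaussian densities. For a Gaussian measure $\nu$ and a polynomial $Q$ of degree at most $p$, Carbery and Wright (2001) prove
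$$
\nu\big(|Q|\le\varepsilon\|Q\|_{L^2(\nu)}\big)\le C_p\varepsilon^{1/p}.
$$
Hence $\mathbb P(\theta^\top G^{(u)}\theta\le4\varepsilon^2)\le C_N\varepsilon^{(N-1-p)/p}$.

If $\lambda_{\min}(G^{(u)})\le\varepsilon^2$ and $\|G^{(u)}\|\le\varepsilon^{-2}$, then $\theta^\top G^{(u)}\theta\le4\varepsilon^2$ at some point of an $\varepsilon^2$-net of the sphere. The net has $O(\varepsilon^{-2\dim\phi})$ points, and $\|G^{(u)}\|$ has all moments. Taking $N$ large proves the claim.

It follows that $\mathbb P(\lambda_{\min}(G_m)<\varepsilon)\le C_q\varepsilon^q$ for all $q$ and all $\varepsilon\ge\sqrt\eta$. On the event $\{\lambda_{\min}(G_m)<\sqrt\eta\}$, bound the inverse by $k$. This suffices, because admissibility gives $\eta\le2k^{-1/(10p)}$. ∎

**Lemma A.6.** *The statistic $\chi$ of a slot $[a,a')$ satisfies $\chi\preceq1$ and*
$$
\mathbb E[\chi\mid\mathcal F_a]=\sigma_a^2+O(n_x^{-1/2}).
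$$
*Moreover,*
$$
\mathbb E[\chi\mid\mathcal F_a,Z_{a'}]=\sigma_a^2+o(1),\qquad \operatorname{Var}(\chi\mid\mathcal F_a,Z_{a'})\ge2\sigma_a^4+o(1).
$$

*Proof.* The errors in $A$ and $A'$ are of order $\omega_x/\sqrt\ell\le\sqrt{\ell/n}$. Given $Z$, they are centered and independent. Thus $\chi\preceq1$, and $\chi^Z=\mathbb E[\chi\mid Z]$ is the statistic computed from the true prices.

The signals in $A$ and $A'$ are $\int\alpha\,dx$ and $\int\alpha'dx$, where $\alpha'$ is $\alpha$ shifted by $1/n$. Direct summation gives

$$
\int\alpha=0,\qquad\int\alpha^2=\frac{2(\ell+1/\ell)}n,\qquad\int(\alpha-\alpha')^2=\frac6{n\ell},
$$

and so $\int\alpha\alpha'=(2\ell-1/\ell)/n$. Put $\lambda=a'-a\asymp1/n_x$. Freezing the coefficients yields $\chi^Z=\sigma_a^2\chi^0+O(\sqrt\lambda)$, where $\chi^0$ is computed from a standard Brownian motion. The variable $\chi^0$ has mean one and variance at least two. It is independent of $W_{a'}-W_a$, because $\int\alpha=\int\alpha'=0$. This proves the first part.

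For the second part, condition on $\mathcal F_a$. Let $\psi$ be the centered version of $\chi^0$ or of $(\chi^0)^2$. It suffices to show that $\mathbb E[\psi\mid\Xi]\to0$ in $L^1$, where $\Xi=(Z_{a'}-Z_a)/\sqrt\lambda$. Convergence in every $L^q$ then follows by interpolation.

Let $\varphi$ be smooth with $|\varphi|\le1$, and let $\varphi_\varepsilon$ be its mollification at scale $\varepsilon$. The variable $\Xi$ is within $O(\sqrt\lambda)$ of a vector independent of $\psi$. Hence $|\mathbb E\psi\varphi_\varepsilon(\Xi)|\le C\sqrt\lambda/\varepsilon$. By Lemma A.1, $|\mathbb E\psi(\varphi(\Xi+z)-\varphi(\Xi))|\le C|z|$ for every $z$. Hence $|\mathbb E\psi(\varphi-\varphi_\varepsilon)(\Xi)|\le C\varepsilon$. Take $\varepsilon=\lambda^{1/4}$. ∎

**Lemma A.7.** *The functions $\widehat g_m-v$ and $\widehat f_m-f$ have size $e_h$ at block $m$.*

*Proof.* Let $P$ be the Taylor polynomial of $g$ at $(t_m,y_m)$, plus the constant $\varrho g_*(t_m,Z_{t_m})$. Then $v-P$ has size $h^{s/2}+\varrho\sqrt h$.

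By Lemma A.6, $\xi_l-P[l]$ is the cell average of the martingale differences $\chi-\mathbb E[\chi\mid\mathcal F_a]$, plus $O(h^{s/2}+\varrho\sqrt h+\sqrt\delta)$. The regressor $\phi_m[l]\preceq1$ is known before the slots of cell $l$ begin. A block has of the order of $k\mu\asymp n_xh$ slots. Therefore

$$
\mathsf z:=k^{-1}\sum_{l\in I_m}\phi_m[l](\xi_l-P[l])\preceq e_h .
$$

Write $P-\bar\xi_m=\phi_m^\top\theta$, so that $\theta\preceq\sqrt h+e_h$. Then

$$
\widehat g_m-P=\phi_m^\top(G_m+I/k)^{-1}(\mathsf z-\theta/k).
$$

Since $\sqrt h/k\le\sqrt\delta$, Lemma A.5 proves the first claim. Finally, $e_h\le C$, so $\widehat f_m-f$ is the product of $\widehat g_m-v$ and a function of size one. ∎

## B Proofs

### Proof of Proposition 4.1

By (A.3), the error is $O(\sqrt\delta)$ plus

$$
\sum_j\Delta x[j]\big(\widehat V_j^+-f[j+2]\big)-\sum_j\Delta x[j]\big(\widehat V_j^--f[j-1]\big).
$$

The two brackets are of order $a+\sqrt\delta$. The first is $\mathcal F^{\tau_{j+2}}$-measurable and the second is $\mathcal F_{\tau_j}$-measurable. Apply Lemma A.3. ∎

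### Proof of Theorem 4.2

**Part (a).** Write $e=e_h$ and $u_j^\pm=\widehat f_j^\pm-f$. These functions have size $e$, and

$$
\Lambda_j=\Delta_3f[j]+E_j,\qquad E_j=u_j^+[j+2]-u_j^-[j-1].
$$

Outside the first block, $u_j^-$ is $\mathcal F_{\tau_{j-1}}$-measurable. Outside the last block, $u_j^+$ is $\mathcal F^{\tau_{j+2}}$-measurable. We apply Lemma A.3 to these terms and Lemma A.4 to the two boundary blocks. This gives

$$
\sum_j\Delta x[j]E_j\preceq e,\qquad\sum_j\Delta f[j]E_j\preceq e . \tag{B.1}
$$

By (A.3),

$$
\widehat{LV}-LV=\sum_j\Delta x[j]E_j+O(\sqrt\delta)\preceq e. \tag{B.2}
$$

The $j$th summand of $\widehat{VV}$ equals $\Delta f[j]\Delta_3f[j]+2\Delta f[j]E_j+B_j+B_j'$, where

$$
B_j=\Delta u_j^-[j]\,\Delta_3f[j]-\Delta f[j]\,\Delta_3u_j^-[j],
$$

$$
B_j'=\Delta u_j^-[j]\,\big(2u_j^+[j+2]-u_j^-[j+2]-u_j^-[j-1]\big).
$$

By Lemma A.4, the $B_j'$ contribute $O(e^2)$ per block, hence $O(e^2/h)$ in total.

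Next, put $Q_j=D_j(\bar Z_{j+2}-\bar Z_{j-1})^\top$. With gradients taken at $(\tau_{j-1},Z_{\tau_{j-1}})$,

$$
B_j=(\nabla u_j^-)^\top(Q_j-Q_j^\top)\nabla f+O(\delta^{3/2}e/h)\preceq\delta e/\sqrt h .
$$

The first block thus contributes $O(\sqrt h\,e)$. Elsewhere, (A.2) and the symmetry of $c$ give $\mathbb E[B_j\mid\mathcal F_{\tau_{j-1}}]\preceq\delta^{3/2}e/h$. These terms add up to $O(\sqrt\delta\,e/h)=O(e^2/h)$. Therefore

$$
\widehat{VV}-VV=2\sum_j\Delta f[j]E_j+O\big(\sqrt\delta+\sqrt h\,e+e^2/h\big). \tag{B.3}
$$

Together with (B.1), this proves (a).

**Part (b).** We have $1/n_y\le r_n^2\le h_*\le Cn^{-1/(4s)}$, so $h\asymp h_*$. The inequalities $n_xr_n^{2+2/s}\ge1$ and $n_xr_n^4\ge\varrho^2$ give $(n_xh_*)^{-1/2}\le r_n$. Hence $e\le Cr_n$ and
$$
e^2/h\le C\max(r_n^{2-2/s},\varrho^2)\le C(r_n+\varrho^2).
$$
Only the claim about $\widetilde{VV}$ remains.

Let $\varrho^2>r_n$. Then $h\asymp r_n^2/\varrho^2$, and

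$$
e\asymp r_n\asymp\varrho\sqrt h,\qquad n_x^{-1/2}\le Ch,\qquad h\le Ce\le C'\varrho^2 .
$$

A group has length $O(\varrho^2)$, and there are $O(\varrho^{-2})$ groups. Put $f_m^\perp=f-\beta_m^\top y$. By Lemma A.7, its gradient is $O(e/\sqrt h)=O(\varrho)$ at the point where $\beta_m$ is computed. Along the path, the gradient changes by $O(\varrho)$ over a group. Thus $\nabla f_m^\perp(t,Z_t)\preceq\varrho$ throughout the group and its neighboring blocks. Let
$$
VV^\perp=\sum_{m=3}^{M-3}\int_{t_m}^{t_{m+1}}(\nabla f_m^\perp)^\top c\,\nabla f_m^\perp\,dt .
$$

*The sum over cells.* With $\Lambda_j$ replaced by $\Delta_3f[j]$, this sum equals $VV-VV^\perp+O(h+\sqrt\delta)$ by (A.2). The part involving $u_j^-$ is $O(e)$ by the forward case of Lemma A.3.

For the part involving $u_j^+$, write

$$
\beta_m^\top\Delta Y[j]=\Delta f[j]-\nabla f_m^\perp(\tau_{j+2},Z_{\tau_{j+2}})^\top D_j+O(\delta).
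$$

The first and last terms contribute $O(e)$. For the middle term, apply the backward case of Lemma A.3 within each group; $\beta_m$ is known at the start of the group. Each group contributes $O(\varrho e\cdot\varrho)$, and the total is $O(e)$.

*The sum over blocks.* Condition on $\mathcal F_{t_{m-1}}$, and let $\mathsf g_m=\Sigma^\top\nabla f_m^\perp$, evaluated at $(t_{m-1},Z_{t_{m-1}})$. We claim that, for $i=-1,\dots,2$,

$$
R_{m,i}=C_m+\mathsf g_m^\top(W_{t_{m+i}}-W_{t_{m-1}})+S_i+\nu_i+O(h). \tag{B.4}
$$

Here $C_m$ is known at $t_{m-1}$. The $S_i\preceq e$ are one and the same centered functional, applied to the increments of $W$ in block $m+i$. The $\nu_i\preceq e$ come from the observation errors in block $m+i$, and are centered and independent given $Z$.

To see this, note that $\bar\xi_{m+i}-\sigma^2_{t_{m-1}}\preceq\sqrt h$. Hence $F$ can be linearized with error $O(h)$. The observation errors then give $\nu_i$, which is of order $(n_xh)^{-1/2}+\sqrt\delta$.

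In the remaining terms, freeze all coefficients at $t_{m-1}$. For $Y$ and for $\sigma^2$ at the slot starts, this costs $O(h)$. For the centered $\chi^Z$, the error is an average of martingale differences of order $\sqrt h$, hence $O(n_x^{-1/2})=O(h)$. The bias in Lemma A.6 has the same order.

The resulting $S_i$ has three parts. The term involving $\mathsf g_m$ is of order $\varrho\sqrt h$. The difference between averaging over first halves and over slot starts is of order $\sqrt\delta$. The average of the $\chi^0-1$ is of order $(n_xh)^{-1/2}$. This proves (B.4).

Let $X_i=\mathsf g_m^\top(W_{t_{m+i+1}}-W_{t_{m+i}})$. The pairs $(X_i,S_i)$ are conditionally i.i.d., so

$$
\mathbb E\big[(X_0+S_1-S_0)(X_{-1}+X_0+X_1+S_2-S_{-1})\big]=\mathbb EX_0^2+\mathbb ES_1X_1-\mathbb ES_0X_0=h|\mathsf g_m|^2 .
$$

The terms with $\nu_i$ have mean zero. Thus $(R_{m,1}-R_{m,0})(R_{m,2}-R_{m,-1})$ is of order $e^2$ and has conditional mean $h|\mathsf g_m|^2+O(he)$. Summing over $m$ gives
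$$
VV^\perp+O(e+e^2/\sqrt h)=VV^\perp+O(e).
$$
Adding the two sums completes the proof. ∎

### Proof of Theorem 4.3

Take Gaussian errors with standard deviation $\omega_x$ in the price and $\omega_y$ in the other series. Let $B^0,B,B'$ be independent Brownian motions, and put

$$
x_t=B_t+\int_0^t\sqrt{\sigma_u^2-1}\,dB^0_u ,
$$

where $\sigma^2\in[2,6]$ depends only on $(B,B')$. We use one option coordinate $y$. Any further ones are independent Brownian motions.

**An information bound.** Condition on $(B,B')$ and compare two variance paths $\sigma^2$ and $\tilde\sigma^2$. Cut $[0,1]$ into $O(n_x)$ intervals of length at most $\ell/n$. We claim that the Kullback–Leibler divergence between the laws of the price observations satisfies

$$
KL\le C\sum_{\text{intervals}}\ \sup|\sigma^2-\tilde\sigma^2|^2 . \tag{B.5}
$$

Reveal $x$ exactly at the endpoints. This can only increase $KL$, and it makes the intervals independent. On one interval the data are Gaussian. Let $\Omega$ and $\tilde\Omega$ be their covariances, and let $\Omega_0\le\Omega$ be the signal part of $\Omega$. If $\varepsilon$ is the supremum in (B.5), then $-\varepsilon\Omega_0\le\tilde\Omega-\Omega\le\varepsilon\Omega_0$. Also $\Omega/5\le\tilde\Omega\le5\Omega$. Hence the divergence is at most

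$$
C\|\Omega^{-1/2}(\tilde\Omega-\Omega)\Omega^{-1/2}\|_{HS}^2\le C\varepsilon^2\operatorname{tr}(\Omega^{-1}\Omega_0).
$$

The trace equals one if $\ell=1$. Otherwise, regressing out the exact increment bounds it by $1+C\ell^2/(n\omega_x^2)\le C$. This proves (B.5).

**Reduction.** Let $P_0$ and $P_1$ be mixtures over $\mathcal M_n$ of the joint law of the data and the target. For $\kappa\in(0,1)$, we will construct data $\mathcal O$ and variables $\Theta_0,\Theta_1$ with two properties:

- The law of $(\mathcal O,\Theta_i)$ is within $C\kappa$ of $P_i$ in total variation.
- For large $n$, $\mathbb P(|\Theta_1-\Theta_0|\ge c_1\kappa r_n)\ge c_1$.

The constants $C$ and $c_1>0$ will not depend on $\kappa$. Then, under $P_0$ or $P_1$, any estimator errs by at least $c_1\kappa r_n/2$ with probability at least $c_1/2-C\kappa$. A small $\kappa$ gives the theorem. Passing to subsequences, we may assume that one fixed term of (1.1) is the largest.

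**The first term.** Let $y=B$, $N=\lceil n_x^{1/(s+1)}\rceil$ and $r=N^{-1/2}$. Take a nonzero $\psi\in C_c^\infty((0,1)^2)$ and set

$$
v_\theta(t,y)=4+\sin y+r^s\sum_{m=0}^{N-1}\sum_{i\in\mathbb Z}\theta_{m,i}\,\psi(t/r^2-m,\ y/r-i).
$$

For $|\theta_{m,i}|\le2$, these models satisfy Assumption A with $g_*=0$. Let $P_0=P_1$ be the mixture under i.i.d. $\theta_{m,i}$ with density $\cos^2(\pi\theta/2)$ on $[-1,1]$.

The target is
$$
\Theta(B,\theta)=\int_0^1\Phi(v_\theta,\partial_yv_\theta)(t,B_t)\,dt,
$$
where $\Phi(a,a')=F'(a)a'$ for $LV$, and $\Phi$ is the square of this for $VV$. Put $\lambda(y)=\partial_2\Phi(4+\sin y,\cos y)$, $i_m=\lfloor B_{mr^2}/r\rfloor$ and

$$
\mathcal I_m=r^{-2}\int\partial_2\psi(t/r^2-m,\ B_t/r-i_m)\,dt .
$$

Obtain $\theta'$ from $\theta$ by adding $\kappa r\operatorname{sign}(\lambda(B_{mr^2})\mathcal I_m)$ to the coordinate $(m,i_m)$, for each $m$. Generate $\mathcal O$ from $(B,\theta)$, and put $\Theta_0=\Theta(B,\theta)$ and $\Theta_1=\Theta(B,\theta')$.

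The square root of the prior density is Lipschitz. Given $B$, the squared Hellinger distance between the laws of $\theta$ and $\theta'$ is therefore at most $CN\kappa^2r^2=C\kappa^2$. By (B.5), replacing $\theta$ by $\theta'$ in the data costs at most $Cn_x\kappa^2r^{2s+2}\le C\kappa^2$ in divergence. This gives the first property.

Taylor's formula gives

$$
\Theta_1-\Theta_0=\kappa r^s\Big(\frac1N\sum_m|\lambda(B_{mr^2})\mathcal I_m|+o(1)\Big).
$$

Given the past, $\mathcal I_m$ is distributed as $\int_0^1\partial_2\psi(t,a+B_t)\,dt$ for some $a\in[0,1]$. Since Brownian motion has full support, the mean absolute value of this integral is positive. By continuity, it is bounded below uniformly in $a$. Also $\lambda$ is continuous with $\lambda(0)\ne0$. The average above is thus bounded and has mean bounded away from zero. Since $r^s\asymp n_x^{-s/(2s+2)}$, the second property follows.

**The other two terms.** Let $H=\beta B+B'$ and $\sigma^2=4+a'\sin B+a\sin H$. We use two designs.

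- If $n_y^{-1/2}$ is the largest term, then $n_y=\sqrt n/\omega_y$. Take $y=H$, $U=B$, $(a',a)=(0,1)$ and $N=\lceil n_y\rceil$.
- If $\sqrt\varrho\,n_x^{-1/4}$ is the largest term, take $y=B$, $U=H$, $(a',a)=(1,\varrho)$ and $N=\lceil\varrho\sqrt{n_x}\rceil$.

In both cases $N\to\infty$, $N\le Cn_x$, $n_xa^2\le N^2$ and $aN^{-1/2}\asymp r_n$. The targets, as functions $\Theta(\beta;B,H)$, are

$$
LV=\int_0^1F'(\sigma^2)(a'\cos B+a\beta\cos H)\,dt,
$$

$$
VV=\int_0^1F'(\sigma^2)^2\big\{(a'\cos B+a\beta\cos H)^2+a^2\cos^2H\big\}\,dt .
$$

Let $P_0$ and $P_1$ correspond to $\beta_0=1$ and $\beta_1=1+\kappa N^{-1/2}$. Let $B^{\rm lin}$ interpolate $B$ linearly on the grid of mesh $1/N$, and put

$$
H^0=B+B',\qquad H^*=H^0+\kappa N^{-1/2}(B-B^{\rm lin}).
$$

Generate $\mathcal O$ from $(B,H^0)$. Set $\Theta_0=\Theta(\beta_0;B,H^0)$ and $\Theta_1=\Theta(\beta_1;B,H^*)$.

By the Cameron–Martin theorem, the divergence between the laws of $(B,H^*)$ and $(B,\beta_1B+B')$ is
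$$
\frac{\kappa^2}{2N}\,\mathbb E\int_0^1|\dot B^{\rm lin}_t|^2dt=\frac{\kappa^2}2 .
$$
On each interval in (B.5), $\mathbb E\sup|H^*-H^0|^2\le C\kappa^2/N^2$. Replacing $H^0$ by $H^*$ in the price data thus costs at most $Cn_xa^2\kappa^2/N^2\le C\kappa^2$ on average. In the first design, the option data add at most $Cn\kappa^2/(N\omega_y)^2\le C\kappa^2$. This gives the first property.

The event $\{\sup|B|\le1,\ \sup|H^0|\le1\}$ has a fixed positive probability. On it, $\partial_\beta\Theta(\beta;B,H^0)$ is at least a positive constant times $a$. Replacing $H^0$ by $H^*$ changes $\Theta$ by only $O(a\kappa/N)$. This gives the second property. ∎

### Proof of Theorem 4.4

Put $\varepsilon=(k\mu)^{-1/2}\asymp(n_xh)^{-1/2}$. Then $e_h\asymp\varepsilon\to0$, and in the case of $VV$ also $\varepsilon=o(h)$. Let $X=x$ in the case of $LV$ and $X=2f$ in the case of $VV$. By (B.2) and (B.3), the estimation error is
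$$
\sum_j\Delta X[j]E_j+o(\varepsilon).
$$

**Linearization.** Let $\mathcal G_n$ be generated by $Z$ outside the interiors of the slots, and by the errors of the observations outside the slots. All $\bar Z_j$ are $\mathcal G_n$-measurable. By the Markov property, the statistics $\chi$ are independent given $\mathcal G_n$, with the conditional moments described in Lemma A.6. Put $\eta_l=\xi_l-\mathbb E[\xi_l\mid\mathcal G_n]\preceq\mu^{-1/2}$.

Write $\widehat g_m=\sum_{l\in I_m}\Pi_l\,\xi_l$. The functions $\Pi_l$ are $\mathcal G_n$-measurable, have size $1/k$, and sum to one over each block.

Let $\widehat g_m^\circ$ be the fit with $\mathbb E[\xi_l\mid\mathcal G_n]$ in place of $\xi_l$. Repeat the proof of Lemma A.7 for it. The martingale differences are now $\mathbb E[\chi\mid\mathcal F_a,Z_{a'}]-\mathbb E[\chi\mid\mathcal F_a]=o(1)$. Hence $\widehat g_m^\circ-v$ has size $o(\varepsilon)$, and

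$$
\widehat f_m-f=F'(v)\sum_{l\in I_m}\Pi_l\,\eta_l+\text{a function of size }o(\varepsilon).
$$

The remainder is measurable for both $\mathcal F_{t_{m+1}}$ and $\mathcal F^{t_m}$. As in (B.1), it contributes $o(\varepsilon)$. The error is therefore
$$
\sum_lw_l\eta_l+o(\varepsilon).
$$
Here $w_l$ is the $\mathcal G_n$-measurable version of $\widehat w_l$ with $\Delta X[j]$ in place of $\widehat\Gamma_j$ and $F'(v)$ in place of $F'(\widehat g_m)$. Lemma A.4 gives

$$
w_l\preceq\sqrt h/k,\qquad\widehat w_l-w_l=o(\sqrt h/k).
$$

**The conditional variance.** Let $S=\sum_lw_l^2\operatorname{Var}(\eta_l\mid\mathcal G_n)$. Then $S\preceq\varepsilon^2$. By Lemma A.6,
$$
S\ge\frac{2}{K^2\mu}\sum_lw_l^2+o(\varepsilon^2).
$$
Write $X_t=X(t,Z_t)$. Since the $\Pi_l$ sum to one, Lemma A.4 gives, for $4\le m\le M-3$,

$$
\sum_{l\in I_m}w_l=F'(\sigma^2_{t_m})\big\{(X_{t_m}-X_{t_{m-1}})-(X_{t_{m+2}}-X_{t_{m+1}})\big\}+O(h+\sqrt\delta).
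$$

The remainder is $o(\sqrt h)$. The squares of these sums therefore add up, in probability, to $2\int_0^1F'(\sigma_t^2)^2\,d[X,X]_t$. This limit is positive, on $\{VV>0\}$ in the case of $VV$. By the Cauchy–Schwarz inequality, $k\sum_lw_l^2$ is at least the sum of these squares. Hence $\varepsilon^2/S=O_{\mathbb P}(1)$.

**The limit.** We have
$$
\sum_lw_l^4\,\mathbb E[\eta_l^4\mid\mathcal G_n]\preceq\delta\varepsilon^4 .
$$
By Lyapunov's theorem, the conditional law of $S^{-1/2}\sum_lw_l\eta_l$ given $\mathcal G_n$ converges in probability to the standard normal law. Every event determined by $Z$ can be approximated by events in $\mathcal G_n$, so the convergence is stable.

The same fourth-moment bound gives $\sum_lw_l^2\eta_l^2=S+o_{\mathbb P}(\varepsilon^2)$. Finally, $\xi_l-\widehat g_m[l]=\eta_l+o(\mu^{-1/2})$. Together with the bound on $\widehat w_l-w_l$, this yields $\widehat S/S\to1$ in probability. ∎

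### Proof of Corollary 4.5

(a) Let $h_0\asymp h_*$ be a grid value. Checking the three possible leading terms of $r_n$ shows that $\gamma(h_0)\asymp r_n$. Hence $e_h\le C\gamma(h)$ for all $h\le h_0$.

There are $O(\log n)$ such grid values. By Theorem 4.2(a) and Markov's inequality with $q>1/\iota$, with probability tending to one,
$$
|\widehat{LV}(h)-LV|\le\tfrac12(\log n)^\iota\gamma(h)\quad\text{for all of them.}
$$
Since $\gamma$ is decreasing, the selected value is then at least $h_0$. Its error is at most $\frac32(\log n)^\iota\gamma(h_0)$. The argument for $\widehat{VV}$ is the same, with $\gamma(h_0)^2/h_0\le C(r_n+\varrho^2)$.

(b) By Lemma A.7, $\beta-\nabla_yf(t,Y_t)\preceq e_h/\sqrt h\asymp r_n^{1-1/s}$. This is at most the stated order. By (A.2), $\widehat c$ is within $O(\delta^{1/4})$ of the $Y$-block of $c(t,Z_t)$. Since $f$ depends only on $(t,y)$, the claim follows. ∎

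### Proof of Proposition 4.6

Bounds in probability and stable convergence are preserved under absolutely continuous changes of the law of $Z$. This handles extension 3.

For extension 1, choose a compact set that contains the path with probability close to one. Use smooth cutoffs to extend $b$, $c$ and $g$ from it, keeping $c$ uniformly positive definite and $g$ bounded away from zero. Take $\Sigma=c^{1/2}$. If $\varrho=0$, rescale the first row of $\Sigma$ so that $c^{11}=g$ everywhere. The new model satisfies Assumption A and has the same law as the old one until it leaves the compact set.

For extension 2, condition on the jump times. A jump in cell $i$ affects only $\Delta Y[i-1]$ and $\Delta Y[i]$, whose sum converges to the jump of $Y$. All unaffected increments are $o_{\mathbb P}(\delta^{1/4})$, uniformly. With probability tending to one, every cell containing a jump is therefore deleted. The deletion pattern is then one of boundedly many deterministic patterns, each removing a total time of $O(\delta)$.

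For each pattern, the preceding proofs apply on every run, conditionally on its initial state. This proves the rate bounds.

For Theorem 4.4, enlarge $\mathcal G_n$ by all variables in the slots that contain a jump. The remaining slots stay conditionally independent, so the conditional limit theorem holds for each pattern. The selected pattern depends only on the $\bar Y_j$ and is $\mathcal G_n$-measurable. The limit theorem therefore holds for it as well. ∎
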